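\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\Real}{\mathbb R}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}

\title[Complete asymptotics in fractional Sturm--Liouville problems]{Complete asymptotics in fractional Sturm--Liouville problems of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For the Sturm--Liouville problem with left and right Riemann--Liouville derivatives of order $\alpha\in(\frac12,1)$, Chigansky and Kleptsyna approximated the frequencies and the eigenfunctions with error $O(n^{-1})$. We treat every order $\alpha>0$ and obtain a complete asymptotic expansion of the frequencies. For non-integer $\alpha$, both errors turn out to be of exact order $n^{-1-\alpha}$. In the original problem we bound them by explicit quantities for every $n\ge1$. The two-term asymptotics is also extended to equations with variable coefficients.
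\end{abstract}

\maketitle

\section{Introduction}

Sturm--Liouville problems that combine left and right fractional derivatives arise in the fractional calculus of variations. They are self-adjoint, and their qualitative theory resembles the classical one, see \cite{KA13}, \cite{KOM14}, \cite{T26}. Closed form solutions are rare, so quantitative information has to come from numerical or asymptotic analysis.

For the operator $D^\alpha_{1-}D^\alpha_{0+}$ on the unit interval, the leading term of the eigenvalues follows from the asymptotics of the singular values of fractional integration \cite{TG94}. Burman's estimate \cite{B07} gives $\lambda_n=(\pi n)^{2\alpha}(1+O(n^{-1}))$, and Tokmagambetov \cite{T26} transferred it to general self-adjoint boundary conditions with $\alpha\in(\frac12,1)$. The most precise result known to us is due to Chigansky and Kleptsyna \cite{CK21}. For $\alpha\in(\frac12,1)$ and the conditions $f(0)=f(1)=0$, they proved that
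\begin{equation}\label{old}
\lambda_n^{1/(2\alpha)}=\pi n+\frac\pi2\Big(1-\frac1\alpha\Big)+O(n^{-1}).
\end{equation}
They also approximated the eigenfunctions by a harmonic and two boundary layers, with uniform error $O(n^{-1})$.

Two-term formulas are known for other fractional operators as well. These include operators related to the fractional Brownian motion \cite{CK18}, \cite{N21}, \cite{FG26} and the fractional Laplacian \cite{K12}. For the latter, Zhang \cite{Z26} recently found two further terms, the first of which alternates in sign. These works deal with symmetric difference kernels and do not cover the composition of one-sided derivatives.

The objective of this paper is to find the true size of the residual in \eqref{old}, to expand it to all orders, and to remove the restriction on $\alpha$. We also give bounds valid for every $n$ and allow variable coefficients.

Let $\alpha>0$. The Riemann--Liouville integrals
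$$
I^\alpha_{0+}u(x)=\int_0^x\frac{(x-t)^{\alpha-1}}{\Gamma(\alpha)}u(t)dt,\qquad
I^\alpha_{1-}u(x)=\int_x^1\frac{(t-x)^{\alpha-1}}{\Gamma(\alpha)}u(t)dt
$$
are mutually adjoint compact operators in $L_2=L_2(0,1)$, and the derivatives $D^\alpha_{0+}$, $D^\alpha_{1-}$ are their left inverses. If $f=I^\alpha_{0+}u$ with $u\in L_2$ and $j<\alpha-\frac12$, then $f^{(j)}$ is continuous, $f^{(j)}(0)=0$ and
$$
f^{(j)}(1)=\langle u,k_j\rangle,\qquad k_j(x):=(1-x)^{\alpha-1-j}/\Gamma(\alpha-j).
$$
Higher derivatives need not have boundary values. We therefore fix an integer $0\le m<\alpha+\frac12$, put
$$
\cD_m=\big\{f\in I^\alpha_{0+}(L_2):\ f^{(j)}(1)=0\ \text{ for } 0\le j<m\big\},
$$
and consider the equation $D^\alpha_{1-}D^\alpha_{0+}f=\lambda f$ in the weak form
\begin{equation}\label{P}\tag{P}
f\in\cD_m,\qquad \langle D^\alpha_{0+}f,D^\alpha_{0+}h\rangle=\lambda\langle f,h\rangle\quad\text{for all }h\in\cD_m .
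\end{equation}
The largest $m$ gives the Dirichlet problem. In terms of $u=D^\alpha_{0+}f$, problem \eqref{P} reads
\begin{equation}\label{sys}
f=I^\alpha_{0+}u,\qquad u=\lambda I^\alpha_{1-}f+\sum_{j<m}b_jk_j,\qquad u\perp k_0,\dots,k_{m-1},
\end{equation}
with some constants $b_j$. The problem of \cite{CK21} is the case $\alpha\in(\frac12,1)$, $m=1$.

Let $\Pi_m$ be the orthogonal projection onto $\{k_0,\dots,k_{m-1}\}^\perp$. Then \eqref{sys} says that $f=\lambda K_mf$, where $K_m=I^\alpha_{0+}\Pi_mI^\alpha_{1-}$. The operator $\Pi_mI^\alpha_{1-}$ is injective, because $\cD_m\supset C_c^\infty(0,1)$ is dense in $L_2$. Hence $K_m$ is compact and strictly positive. The eigenvalues form a sequence $0<\lambda_1\le\lambda_2\le\dots\to\infty$, and the real eigenfunctions $f_n$ can be chosen to form an orthonormal basis.

\section{Main result}

Define the frequencies and their two-term approximations by
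$$
\rho_n:=\lambda_n^{1/(2\alpha)},\qquad \omega_n:=\pi\Big(n+m-\frac12-\frac{m^2}{2\alpha}\Big).
$$

\begin{theorem}\label{thm1}
Let $\alpha>0$ and $0\le m<\alpha+\frac12$. All eigenvalues of \eqref{P} are simple, and the sign of $f_n$ can be fixed so that $D^\alpha_{0+}f_n(0)=\sqrt{2\alpha\lambda_n}$.

\medskip\noindent
(a) The frequencies have the complete asymptotic expansion
\begin{equation}\label{full}
\rho_n\sim\omega_n+\sum_{j,k\ge1}(-1)^{nk}a_{jk}\,\omega_n^{-j-k\alpha},\qquad n\to\infty .
\end{equation}
The $a_{jk}$ are constants, unless $\alpha$ is a rational number with even denominator in lowest terms, in which case they are polynomials in $\log\omega_n$. The expansion begins with
\begin{equation}\label{three}
\rho_n=\omega_n+(-1)^n a\,\omega_n^{-1-\alpha}+O\big(n^{-1-\alpha-\min(1,\alpha)}\big),
\end{equation}
where
$$
a=(-1)^m\,\frac2\pi\,\Gamma(1+\alpha)\sin(\pi\alpha)\cos\frac{\pi m}{2\alpha}.
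$$
This constant vanishes only if $\alpha$ is an integer.

\medskip\noindent
(b) The eigenfunctions satisfy, for $x\in[0,1]$,
\begin{equation}\label{fn}
\begin{aligned}
f_n(x)={}&\sqrt2\sin\Big(\rho_nx+\frac\pi4(1-\alpha)\Big)\\
&+\int e^{-\rho_n\zeta x}\,\Upsilon_0(d\zeta)+(-1)^n\int e^{-\rho_n\zeta(1-x)}\,\Upsilon_1(d\zeta)+r_n(x),
\end{aligned}
\end{equation}
where $\Upsilon_0$, $\Upsilon_1$ are the explicit finite measures \eqref{Ups} and $\|r_n\|_\infty=O(n^{-1-\alpha})$. If $\alpha$ is not an integer, then $\liminf_n n^{1+\alpha}\|r_n\|_{L_2}>0$.
\end{theorem}

In the problem of \cite{CK21}, both residuals can be controlled starting from the first eigenvalue.

\begin{theorem}\label{thm2}
Let $m=1$, so that $\omega_n=\pi n+\frac\pi2(1-\frac1\alpha)$. For all $\alpha\in(\frac12,1)$ and all $n\ge1$,
$$
0<(-1)^n(\rho_n-\omega_n)<\frac{1-\alpha}{n^{1+\alpha}}\qquad\text{and}\qquad \|r_n\|_\infty\le\frac{6(1-\alpha)}{n^{1+\alpha}} .
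$$
\end{theorem}

Finally, let $p,w\in C^\infty[0,1]$ be strictly positive. Consider the equation $D^\alpha_{1-}\,p\,D^\alpha_{0+}g=\Lambda wg$ in the weak form on $\cD_m$. Let $(\Lambda_n,g_n)$ be its real solutions, with $\Lambda_n$ nondecreasing and $\int_0^1wg_n^2=1$. Put
$$
\ell=\int_0^1(w/p)^{1/(2\alpha)}dt,\qquad y(x)=\frac1\ell\int_0^x(w/p)^{1/(2\alpha)}dt .
$$

\begin{theorem}\label{thm3}
Let $\alpha>0$ and $0\le m<\alpha+\frac12$. Then $\ell\Lambda_n^{1/(2\alpha)}=\omega_n+O(n^{-1})$. With a suitable choice of signs, uniformly on $[0,1]$,
$$
g_n(x)=\big(y'(x)/w(x)\big)^{1/2}f_n\big(y(x)\big)+O(n^{-1}\log n).
$$
\end{theorem}

We add some remarks on these statements.

\medskip
a) For $m=1$ and $\alpha\in(\frac12,1)$, the main terms in \eqref{fn} are those of \cite{CK21}. Thus neither of the two $O(n^{-1})$ estimates given there is attained, and the optimal exponent is $1+\alpha$. In terms of the eigenvalues,
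$$
\lambda_n=\omega_n^{2\alpha}+(-1)^n2\alpha a\,\omega_n^{\alpha-2}+o(n^{\alpha-2}).
$$
For the fractional Laplacian of the same order $2\alpha<2$, the alternating term is smaller, of order $n^{-2}$ \cite{Z26}. Simplicity for $m=1$ and $\alpha\in(\frac12,1)$ is also stated in \cite{KOM14}.

\medskip
b) For $m=0$, the numbers $\rho_n^{-\alpha}$ are the singular values of $I^\alpha_{0+}$, so \eqref{full} expands them to all orders for every $\alpha>0$. For $\alpha<1$ this is the Caputo problem in \cite{CK21}, where it is remarked that $\rho_n=\pi n-\frac\pi2+O(n^{-1})$ and that $|f_n(1)|=\sqrt{2\alpha}$ for large $n$. The last equality holds for all $n$ and $\alpha$. Indeed, by \eqref{sys} the function $\lambda_n^{-1/2}(D^\alpha_{0+}f_n)(1-x)$ is a normalised eigenfunction with eigenvalue $\lambda_n$, so it equals $\pm f_n(x)$.

\medskip
c) The residual $O(n^{-1})$ in Theorem \ref{thm3} cannot be improved in general, as the classical case $\alpha=1$ shows. We do not know whether the logarithm is needed. A bounded real potential shifts the eigenvalues by $O(1)$, by the min-max principle. In its presence, therefore, $\Lambda_n=(\omega_n/\ell)^{2\alpha}+O(1+n^{2\alpha-2})$, which is still a two-term formula if $\alpha>\frac12$.

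\section{Proof of Theorem \ref{thm1}}

The reduction of an eigenproblem to integral equations on the half-line, by removing the singularities of a Laplace transform, goes back to Ukai \cite{U71}. It was developed in \cite{CK18}, \cite{N21} and adapted to one-sided derivatives in \cite{CK21}. We follow this scheme, but do not use the results of these papers. Three further ingredients give the higher precision and the full range of $\alpha$. An exact identity fixes the normalisation. The two integral equations are brought to a form with a common kernel, whose weight vanishes like $t^\alpha$ at the origin. The boundary conditions are resolved by means of orthogonal polynomials.

\subsection{Conventions and notations}
Powers are taken on the principal branch, and a holomorphic function is called real if it is real on $\Real_+$. Constants $C$ depend only on $\alpha$ and $m$. We write
$$
\gamma=\frac\pi{2\alpha},\qquad \phi=\pi m-m^2\gamma,\qquad\text{so that}\qquad \omega_n=\pi\big(n-\tfrac12\big)+\phi .
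$$
The restriction on $m$ means that $2m-1<2\alpha$, or equivalently $(2m-1)\gamma<\pi$.

\subsection{A brief preview}
To each eigenpair we attach two functions $\Psi_0,\Psi_1$, holomorphic in the right half-plane. They solve a pair of integral equations and satisfy one algebraic condition (Lemma \ref{lem-sys}), and they determine the eigenfunction (Lemma \ref{lem-inv}). For large frequencies the equations are solved by iteration, and the algebraic condition forces the frequency to lie near some $\omega_k$. The index $k$ is identified by continuity in $\alpha$ and interlacing in $m$, so no converse to the reduction is needed.

\subsection{Exact normalisation}
Let $(\lambda,f)$ be a real solution of \eqref{sys}. Extend $f$ and $u$ by zero outside $[0,1]$, and put $g(y)=f(1-y)$, $v(y)=u(1-y)$. On the whole half-line define
$$
\tilde f=I^\alpha_{0+}u,\qquad \tilde v(y)=\lambda I^\alpha_{0+}g(y)+\sum_{j<m}b_j\frac{y^{\alpha-1-j}}{\Gamma(\alpha-j)} .
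$$
These functions agree with $f$ and $v$ on $(0,1)$ and grow at most polynomially.

\begin{lemma}\label{lem-poh}
The functions $\tilde f$ and $\tilde v$ are continuous on $(0,\infty)$, and $u(0)^2=2\alpha\lambda\|f\|^2$.
\end{lemma}

This is an identity of Pohozaev type. Testing the equation against a dilated solution is the idea used for the fractional Laplacian in \cite{RS14}, and simplicity was derived from the resulting identity in \cite{K23}.

\begin{proof}
Convolution with $x_+^{\alpha-1}$ maps compactly supported elements of $H^s(\Real)$ into $H^{s+\alpha}_{\rm loc}(\Real)$. If $\alpha>\frac12$, it follows that $I^\alpha_{0+}u$ and $I^\alpha_{0+}g$, extended by zero to $\Real_-$, belong to $H^{s_0}_{\rm loc}(\Real)$ for some $s_0\in(\frac12,1]$. If $\alpha\le\frac12$, then $m=0$. The same conclusion then follows by iterating \eqref{sys}, since multiplication by $1_{(0,1)}$ preserves $H^s$ for $0\le s<\frac12$. This proves continuity.

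Let $U_th(y)=e^{t/2}h(e^ty)$, a unitary group in $L_2(\Real_+)$. As $t\downarrow0$, we have $\|U_th-h\|=O(t^{s_0})$ if $h$ is the restriction of a compactly supported $H^{s_0}(\Real)$ function, by interpolation between $L_2$ and $H^1$. The same holds if $h$ is $y^{\alpha-1-j}$ times a smooth cutoff, since then $yh'\in L_2$. The estimate thus applies to $g$ and to a cutoff of $\tilde v$. Since
$$
U_tv-v=1_{(0,e^{-t})}(U_t\tilde v-\tilde v)-1_{(e^{-t},1)}\tilde v,
$$
we get $\|U_tv-v\|^2=t\,u(0)^2+o(t)$ and $\|U_tg-g\|^2=o(t)$.

For $t\ge0$ the function $U_tv$ is supported in $[0,1]$ and orthogonal to $y^{\alpha-1-j}$ for $j<m$. Moreover, $I^\alpha_{1-}U_tv=e^{-\alpha t}U_tg$. Pairing $U_tv$ with $\tilde v$ gives $\langle v,U_tv\rangle=\lambda e^{-\alpha t}\langle g,U_tg\rangle$. As $\langle h,U_th\rangle=\|h\|^2-\frac12\|U_th-h\|^2$, this reads
$$
\|v\|^2-\tfrac t2u(0)^2=\lambda(1-\alpha t)\|g\|^2+o(t).
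$$
Comparing the terms of order $t$ completes the proof.
\end{proof}

By the lemma, the functional $f\mapsto u(0)$ is injective on each eigenspace, so all eigenvalues are simple. From now on $\|f\|=1$, $u(0)=\sqrt{2\alpha\lambda}$ and $\rho=\lambda^{1/(2\alpha)}$.

\subsection{The Laplace transform}
Put $b(z)=\sum_{j<m}b_j\rho^{1+j-2\alpha}z^j$ and define the entire functions
$$
F(z)=\rho\int_0^1e^{-\rho zx}f(x)dx+e^{-\rho z}b(-z),\qquad V(z)=\rho^{1-\alpha}\int_0^1e^{-\rho zy}v(y)dy .
$$
The functions
$$
\Phi_0(z)=F(-z)-z^\alpha e^{\rho z}V(z),\qquad \Phi_1(z)=V(-z)-z^\alpha e^{\rho z}F(z)
$$
are real, holomorphic in $\mathbb C\setminus\Real_-$ and continuous at the origin.

\begin{lemma}\label{lem-L}
Let $\Delta(z)=1-z^\alpha(-z)^\alpha$. For $z\notin\Real$,
\begin{equation}\label{rep}
\begin{aligned}
\Delta(z)F(z)&=\Phi_0(-z)+(-z)^\alpha e^{-\rho z}\Phi_1(z),\\
\Delta(z)V(z)&=\Phi_1(-z)+(-z)^\alpha e^{-\rho z}\Phi_0(z).
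\end{aligned}
\end{equation}
The functions $F,V,\Phi_0,\Phi_1$ are polynomially bounded in $\Re z\ge0$, and as $z\to+\infty$,
\begin{equation}\label{grow}
z^{1-\alpha}\Phi_0(z)\to\sqrt{2\alpha},\qquad z^{1-\alpha}\Phi_1(z)=-zb(-z)+o(z^{1-m}).
\end{equation}
\end{lemma}

\begin{proof}
Identities \eqref{rep} follow by substituting the definitions. For $\Re z>0$, the convolution theorem gives
$$
\rho^{1-\alpha}\int_0^\infty e^{-\rho zy}\tilde v(y)dy=z^{-\alpha}e^{-\rho z}F(-z),\qquad
\rho\int_0^\infty e^{-\rho zx}\tilde f(x)dx=z^{-\alpha}e^{-\rho z}V(-z).
$$
Subtracting the integrals over $(0,1)$, we obtain
\begin{align*}
z^{-\alpha}\Phi_0(z)&=\rho^{1-\alpha}\int_0^\infty e^{-\rho zy}\tilde v(1+y)dy,\\
z^{-\alpha}\Phi_1(z)&=\rho\int_0^\infty e^{-\rho zx}\tilde f(1+x)dx-b(-z).
\end{align*}
These formulas bound $\Phi_j$ for $\Re z\ge1$, and the remaining bounds are clear from the definitions. They also give \eqref{grow}. Indeed, $\tilde v(1)=\sqrt{2\alpha}\rho^\alpha$, and for $m\ge1$ we have $\tilde f\in C^{m-1}$ with $\tilde f^{(j)}(1)=0$, $j<m$.
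\end{proof}

Next we factorise $\Delta$. Let
\begin{equation}\label{psi}
W(s)=\frac{1-s^{2\alpha}}{1-s^2},\qquad \psi(z)=\exp\Big(\frac1\pi\int_0^\infty\frac{z\log W(s)}{z^2+s^2}ds\Big),\quad \Re z>0 .
\end{equation}
For $\alpha<1$ this is the Wiener--Hopf factor used in \cite{K11}, see also \cite{Ku11} for expansions of related functions. In the notation of \cite{CK21} it equals $z^{\alpha-1}X_{c0}(-z)$.

\begin{lemma}\label{lem-psi}
a) The function $\psi$ extends continuously to $\Re z\ge0$, where $|\psi(z)|\asymp(1+|z|)^{\alpha-1}$ locally uniformly in $\alpha$. It satisfies
$$
\psi(z)=z^{\alpha-1}\psi(1/z),\qquad \psi(i)=\sqrt\alpha\,e^{i\pi(\alpha-1)/4},
$$
and $\Delta(z)=(1+z^2)\psi(z)\psi(-z)$ for $z\in i\Real$.

\smallskip\noindent
b) As $z\to0$ in $\Re z\ge0$, the function $\psi$ has a complete expansion in the powers $z^{j+2l\alpha}$, $j,l\ge0$. Powers of $\log z$ occur only if some odd integer is a multiple of $2\alpha$, and only in terms of order at least $2\alpha$. The coefficients $\psi_k$ of $z^k$ satisfy
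\begin{equation}\label{mom}
\psi_0=1,\qquad \psi_k\sin k\gamma=\psi_{k-1}\cos k\gamma,\quad 1\le k<2\alpha .
\end{equation}
\end{lemma}

\begin{proof}
For $t>0$ we have
\begin{equation}\label{avg}
\log\psi(t)=\frac1\pi\int_0^\infty\frac{\log W(ts)}{1+s^2}ds .
\end{equation}
Recall the classical integrals
$$
\int_0^\infty s^{-\sigma-1}\log|1-s^{2\alpha}|\,ds=\frac\pi\sigma\cot\gamma\sigma,\qquad
\frac1\pi\int_0^\infty\frac{s^\sigma ds}{1+s^2}=\frac1{2\cos(\pi\sigma/2)} .
$$
By Mellin inversion, for $0<\sigma_0<\min(1,2\alpha)$,
\begin{equation}\label{MB}
\log\psi(z)=\frac1{2\pi i}\int_{\Re\sigma=\sigma_0}\frac{\pi\big(\cot\gamma\sigma-\cot(\pi\sigma/2)\big)}{2\sigma\cos(\pi\sigma/2)}\,z^\sigma d\sigma .
\end{equation}
The difference of the cotangents decays exponentially in $|\Im\sigma|$, so the integral converges in a sector wider than $|\arg z|\le\frac\pi2$. It is $O(|z|^{\sigma_0})$ there, locally uniformly in $\alpha$. The relation $\log\psi(z)=(\alpha-1)\log z+\log\psi(1/z)$ follows from \eqref{avg} and $W(s)=s^{2\alpha-2}W(1/s)$. It gives the bound at infinity and the argument of $\psi(i)$. By \eqref{psi}, $\log|\psi|^2$ is the Poisson integral of $\log W(|s|)$. Hence $|\psi(is)|^2=W(|s|)$, which completes the proof of a).

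Moving the line in \eqref{MB} to the right expands $\log\psi$, and hence $\psi$, at the origin. The poles lie in $\mathbb N\cup2\alpha\mathbb N$ and are at most simple, except at odd integers belonging to $2\alpha\mathbb N$. For $k<2\alpha$, the coefficient of $z^k$ in $\log\psi$ is $\frac1k(\cos\frac{\pi k}2+\sin\frac{\pi k}2\cot k\gamma)$. In $\log\big((1-iz)\psi(z)\big)$ it is therefore $\frac1k\sin\frac{\pi k}2\,(\cot k\gamma-i)$, a real multiple of $e^{-ik\gamma}$. Exponentiation preserves this property. So $(\psi_k-i\psi_{k-1})e^{ik\gamma}$ is real, which is \eqref{mom}.
\end{proof}

\subsection{Removal of singularities}
In the upper half-plane $\Delta(z)=1-e^{-i\pi\alpha}z^{2\alpha}$. Hence $\Delta$ has simple zeros at $\pm i$, and its zeros with positive real part form the set
$$
Z=\big\{e^{\pm i(\pi/2-\pi k/\alpha)}:\ k\in\mathbb N,\ 1\le k\le\alpha/2\big\},
$$
which is empty for $\alpha<2$. Define a measure on $\Real_+\cup Z$ by
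\begin{equation}\label{nu}
\nu=\frac{\sin\pi\alpha}\pi\,\frac{t^\alpha\,dt}{1-2t^{2\alpha}\cos\pi\alpha+t^{4\alpha}}-\frac1{2\alpha}\sum_{\zeta\in Z}\zeta^{1-\alpha}\delta_\zeta ,
\end{equation}
where the first term is zero for integer $\alpha$. Fix $\vartheta\in(\frac\pi4,\frac\pi2)$ with $\vartheta>\frac\pi2-\frac\pi\alpha$. Let $\cC$ be the union of the rays $\arg\zeta=\pm\vartheta$, oriented upwards. If $H$ is holomorphic in $\Re\zeta>0$, and is bounded and decays exponentially in $|\arg\zeta|\le\vartheta$, then
\begin{equation}\label{cont}
\frac1{2\pi i}\int_\cC\frac{(-\zeta)^\alpha H(\zeta)}{\Delta(\zeta)}d\zeta=-\int H\,d\nu,\qquad
\frac1{2\pi i}\int_\cC\frac{H(\zeta)}{\Delta(\zeta)}d\zeta=-\int\zeta^\alpha H\,d\nu .
\end{equation}
To see the first formula, fold $\cC$ onto $\Real_+$ and use $\Delta'(\zeta)=-2\alpha/\zeta$ at the zeros. For integer $\alpha$ there is no cut and only residues appear. The second formula follows from the first, since $1/\Delta=1+\zeta^\alpha(-\zeta)^\alpha/\Delta$.

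For $\Re z\ge0$ define
$$
\Psi_j(z)=\frac{\Phi_j(z)}{\sqrt{2\alpha}\,\psi(z)},\qquad
A\Psi(z)=\int\frac{\Psi(\zeta)}{z+\zeta}\,\mu(d\zeta),\qquad
\mu(d\zeta)=e^{-\rho\zeta}(1+\zeta^2)\psi(\zeta)^2\nu(d\zeta).
$$
The operator $A$ maps real functions to real functions.

\begin{lemma}\label{lem-int}
We have $\Psi_0=1+A\Psi_1$, and $\Psi_1-A\Psi_0$ is a real polynomial of degree at most $m$.
\end{lemma}

\begin{proof}
The function
$$
G(z)=(-z)^\alpha\frac{1+z^2}{\Delta(z)}\psi(z)^2e^{-\rho z}\Psi_1(z)
$$
is holomorphic near $\cC\setminus\{0\}$ and between $\cC$ and $i\Real$. It is continuous up to $i\Real$, is $O(|z|^\alpha)$ at the origin, and is bounded by a polynomial times $e^{-\rho\Re z}$. Put $F_1=(1+z^2)\psi F/\sqrt{2\alpha}$. By \eqref{rep} and Lemma \ref{lem-psi},
$$
F_1(z)=\Psi_0(-z)+G(z),\qquad z\in i\Real .
$$
Let $G_c(z)=\frac1{2\pi i}\int_\cC\frac{G(\zeta)}{\zeta-z}d\zeta$ and
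$$
E(z)=G_c(z)+\begin{cases}\Psi_0(-z),&\Re z\le0,\\ F_1(z)-G(z),&z\text{ between } i\Real\text{ and }\cC,\\ F_1(z),&z\text{ to the right of }\cC.\end{cases}
$$
This function has no jump across $i\Real$ and, by the Sokhotski--Plemelj theorem, none across $\cC$. So it is holomorphic in $\mathbb C\setminus\{0\}$. By \eqref{cont},
$$
E(-z)=\Psi_0(z)-A\Psi_1(z),\qquad \Re z\ge0 .
$$
In particular $E$ does not depend on $\vartheta$. The function $G_c$ is bounded outside any angular neighbourhood of $\cC$, because $G(\zeta)/\zeta$ is integrable on $\cC$. Using two values of $\vartheta$, we see that $E$ is bounded near the origin and grows polynomially. Hence it is a polynomial.

The second identity in \eqref{rep} shows in the same way that $\Psi_1-A\Psi_0$ is a polynomial. As $z\to+\infty$ we have $A\Psi_j(z)\to0$, while $\Psi_0(z)\to1$ and $\Psi_1(z)=o(z^{m+1})$ by \eqref{grow}. The claim follows.
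\end{proof}

\subsection{Auxiliary integro-algebraic system}
We now identify the polynomial in Lemma \ref{lem-int}. Let $\cL$ be the linear functional on formal Laurent series of degree at most $2m-1$ given by
$$
\cL\Big(\sum_k y_kz^k\Big)=\sum_{k\ge0}y_k\psi_k .
$$
Let $l\le m$, and let $Y$ have an asymptotic expansion $\sum_{k\le l}y_kz^k$ as $z\to+\infty$. Call $Y$ \emph{$l$-admissible} if $\cL(z^jY)=0$ for $0\le j<l$. Since $2l-1<2\alpha$, Lemma \ref{lem-psi} gives
\begin{equation}\label{adm}
\psi(1/z)Y(z)=zP_Y(z)+\sum_{0\le j<l}\cL(z^jY)z^{-j}+o(z^{1-l}),
\end{equation}
where $P_Y$ is a polynomial of degree less than $l$. For rational $Y$ this holds as $z\to\infty$ in $\Re z\ge0$.

All moments of $\mu$ are finite, so by Lemma \ref{lem-int} the function $\Psi_1$ has such an expansion with $l=m$. Comparing \eqref{adm} with \eqref{grow} shows that $\Psi_1$ is $m$-admissible.

For $0\le l\le m$ define the polynomials
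\begin{equation}\label{Q}
Q_l(z)=(-1)^l\cos(l\gamma)\sum_{k=0}^lz^k\prod_{j=1}^k\frac{\sin^2((j-1)\gamma)-\sin^2(l\gamma)}{\sin(j\gamma)\cos(j\gamma)},\qquad Q:=Q_m .
\end{equation}
They are rescaled little $q$-Jacobi polynomials \cite{GR04} with $q=e^{2i\gamma}$. A denominator vanishes only if $j=l=\alpha$, and then it is cancelled by the prefactor. We have
\begin{equation}\label{dist}
\sin^2l\gamma-\sin^2j\gamma=\sin((l-j)\gamma)\sin((l+j)\gamma)>0,\qquad 0\le j<l\le m,
\end{equation}
so $Q_l$ has degree exactly $l$.

\begin{lemma}\label{lem-Q}
a) $Q_l(i)=(-1)^le^{-il^2\gamma}$. In particular $Q(i)=e^{i\phi}$.

\smallskip\noindent
b) If $Y_1,Y_2$ are $l$-admissible rational functions, then the residues of $Y_1(z)Y_2(-z)/(1+z^2)$ in $\mathbb C$ sum to zero.

\smallskip\noindent
c) $Q$ is $m$-admissible, and the form $\cL(Y_1Y_2)$ is nondegenerate on polynomials of degree less than $m$.
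\end{lemma}

\begin{proof}
a) By continuity in $\gamma$ we may assume that $l\ne\alpha$. The $j$-th factor in \eqref{Q} equals
$$
iq\,\frac{(1-q^{j-1-l})(1-q^{j-1+l})}{(1-q^j)(1+q^j)} .
$$
Write $(x;q)_k=\prod_{j=0}^{k-1}(1-xq^j)$. The $q$-Chu--Vandermonde identity \cite[(1.5.3)]{GR04} states that, as rational functions,
$$
\sum_{k=0}^l\frac{(q^{-l};q)_k(x;q)_k}{(q;q)_k(y;q)_k}q^k=\frac{(y/x;q)_l}{(y;q)_l}x^l .
$$
For $x=q^l$ and $y=-q$, the left side is the sum in \eqref{Q} at $z=-i$. The right side is $2q^{l(l+1)/2}/(1+q^l)=e^{il^2\gamma}/\cos l\gamma$. Complex conjugation gives a).

b) For $l=0$ the function is $O(z^{-2})$. Let $l\ge1$ and let $z\to\infty$ along $i\Real$. By Lemma \ref{lem-psi},
$$
\frac{Y_1(z)Y_2(-z)}{1+z^2}\big(1-|z|^{-2\alpha}\big)=z^{-2}\,\psi(1/z)Y_1(z)\,\psi(-1/z)Y_2(-z).
$$
By \eqref{adm}, the right side is a polynomial plus $o(1/z)$. The term with $|z|^{-2\alpha}$ on the left is $O(|z|^{2l-2-2\alpha})=o(1/z)$. Hence the residue at infinity vanishes.

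c) Define $Tz^k=\sin^2(k\gamma)z^k-\sin(k\gamma)\cos(k\gamma)z^{k-1}$. Comparing coefficients gives $TQ_l=\sin^2(l\gamma)Q_l$. By \eqref{mom},
$$
\cL(z^jTz^k)=-\frac{\sin j\gamma\,\sin k\gamma}{\sin((j+k)\gamma)}\psi_{j+k-1},\qquad j,k\ge0,\quad 1\le j+k\le2m-1,
$$
which is symmetric in $j$ and $k$. Together with \eqref{dist}, this yields $\cL(Q_jQ_l)=0$ for $j<l\le m$. So $Q_l$ is $l$-admissible.

Suppose that $\cL(Q_l^2)=0$ for some $l<m$. Then $Q_l$ and $Q_{l+1}$ are both $(l+1)$-admissible, and b) gives $\Im\big(Q_{l+1}(i)\overline{Q_l(i)}\big)=0$. By a) this number equals $\sin((2l+1)\gamma)>0$, a contradiction.
\end{proof}

By part c), for each $\zeta$ there is a unique $m$-admissible function of $z$ of the form
$$
R(z,\zeta)=\frac1{z+\zeta}+R_0(z,\zeta),
$$
with $R_0$ a polynomial in $z$ of degree less than $m$. The numbers $\cL(z^j/(z+\zeta))$ are real polynomials in $\zeta$ of degree less than $j$. So $R_0$ is a real polynomial of degree less than $m$ in each variable, and $R_0=0$ for $m\le1$. Part b) with $Y_1=R(\cdot,0)$ and $Y_2=Q$ gives
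\begin{equation}\label{R0}
\Im\big(e^{-i\phi}R(i,0)\big)=-Q(0).
\end{equation}
Put $B\Psi(z)=\int R(z,\zeta)\Psi(\zeta)\mu(d\zeta)$.

\begin{lemma}\label{lem-sys}
There is a real constant $c$ such that
\begin{equation}\label{IE}
\Psi_0=1+A\Psi_1,\qquad \Psi_1=cQ+B\Psi_0 .
\end{equation}
The numbers $\xi=\Psi_0(i)$ and $\eta=e^{-i\phi}\Psi_1(i)$ satisfy
\begin{equation}\label{alg}
\eta=e^{i(\rho-\omega_1)}\,\overline\xi .
\end{equation}
\end{lemma}

\begin{proof}
The function $\Psi_1-B\Psi_0$ is an $m$-admissible real polynomial of degree at most $m$. By Lemma \ref{lem-Q}c) it is a multiple of $Q$. Next set $z=i$ in the first line of \eqref{rep}. Since $\Delta(i)=0$ and $(-i)^\alpha\psi(i)/\psi(-i)=-i$, we get $\Psi_0(-i)=ie^{-i\rho}\Psi_1(i)$. This is \eqref{alg}.
\end{proof}

\subsection{Inversion of the Laplace transform}
The density of $\psi\nu$ is $O(t^\alpha)$ at zero and $O(t^{-1-2\alpha})$ at infinity. Since $m<2\alpha$,
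\begin{equation}\label{fin}
\int\big(|\zeta|^{-1}+|\zeta|^\alpha+|\zeta|^m\big)|\psi|\,d|\nu|<\infty .
\end{equation}

\begin{lemma}\label{lem-inv}
For $x\in[0,1]$,
\begin{equation}\label{exact}
\begin{aligned}
f(x)={}&\sqrt2\,\Im\big(\overline\xi\,e^{i\rho x+i\pi(1-\alpha)/4}\big)\\
&-\sqrt{2\alpha}\int\Big(\zeta^\alpha\Psi_0(\zeta)e^{-\rho\zeta x}+\Psi_1(\zeta)e^{-\rho\zeta(1-x)}\Big)\psi(\zeta)\,\nu(d\zeta).
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
For $0<x<1$, Fourier inversion gives
$$
f(x)=\lim_{\tau\downarrow0}\frac1{2\pi i}\int_{i\Real}\big(F(z)-e^{-\rho z}b(-z)\big)e^{\rho zx+\tau z^2}dz .
$$
Indent the path to the right of $\pm i$. By \eqref{rep}, the integrand is $e^{\tau z^2}$ times
$$
\frac{\Phi_0(-z)}{\Delta(z)}e^{\rho zx}+\Big(\frac{(-z)^\alpha\Phi_1(z)}{\Delta(z)}-b(-z)\Big)e^{-\rho z(1-x)} .
$$
Move the path to $-\cC$ for the first term and to $\cC$ for the second. This is allowed because $\vartheta>\frac\pi4$. Then let $\tau\to0$ by dominated convergence. The polynomial $b$ contributes nothing, and \eqref{cont} turns the two contour integrals into the integral in \eqref{exact}. The residues of the first term at $\pm i$ give the oscillating part, since $\Delta'(i)=2i\alpha$ and $\Phi_0(-i)=\sqrt2\,\alpha\,e^{i\pi(1-\alpha)/4}\overline\xi$. By \eqref{IE} and \eqref{fin}, the formula extends to the endpoints by continuity.
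\end{proof}

\subsection{Asymptotic analysis}
Outside $[\frac12,2]$ the density of $\nu$ is at most $Ct^\alpha$ in modulus. Its total variation on $[\frac12,2]$ is locally bounded in $\alpha$, also near even integers, because the denominator in \eqref{nu} equals $(t^{2\alpha}-\cos\pi\alpha)^2+\sin^2\pi\alpha$. Therefore, for $\rho\ge1$ and any fixed $k\ge-1$ and $N$,
\begin{equation}\label{mu}
\int|\zeta|^k(1+|\zeta|)^N\,d|\mu|=O(\rho^{-1-\alpha-k}).
\end{equation}
The support of $\mu$ lies in the sector $|\arg\zeta|\le\vartheta$, so there $|z|+|\zeta|\le C|z+\zeta|$ for $\Re z\ge0$.

Consider continuous functions in $\Re z\ge0$ with the norm $\|\Psi\|=\sup|\Psi(z)|(1+|z|)^{-m}$. This norm is finite for $\Psi_0,\Psi_1$ by Lemma \ref{lem-int}. From \eqref{mu} we obtain
\begin{equation}\label{AB}
\begin{gathered}
\|A\|+\|B\|\le C\rho^{-\alpha},\qquad |A\Psi(z)|\le C\rho^{-1-\alpha}|z|^{-1}\|\Psi\|,\\
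|B\Psi(z)|\le C\rho^{-1-\alpha}\big(|z|^{-1}+|z|^m\big)\|\Psi\| .
\end{gathered}
\end{equation}
For $m=0$ we have $Q=1$ and $B=A$, and all these estimates are locally uniform in $\alpha\in(0,\infty)$.

\subsubsection{Eigenvalues}
\emph{Localisation.} For large $\rho$, equations \eqref{IE} give $\|\Psi_j\|\le C(1+|c|)$. Hence $|\xi-1|+|\eta-c|\le C(1+|c|)\rho^{-1-\alpha}$. Since $|\xi|=|\eta|$ by \eqref{alg}, we get $|c|=1+O(\rho^{-1-\alpha})$. Then \eqref{alg} shows that, for some integer $k$,
\begin{equation}\label{loc}
\rho=\omega_k+O(\rho^{-1-\alpha}),\qquad c=(-1)^{k-1}+O(\rho^{-1-\alpha}).
\end{equation}

\emph{Enumeration.} We claim that $k=n$ if $\rho=\rho_n$ and $n$ is large. First let $m=0$, so that $\omega_k=\pi(k-\frac12)$. Let the order vary in a compact interval containing $\alpha$ and $1$. Then \eqref{loc} is uniform, so no large multiple of $\pi$ is a frequency for any of these orders. The operator $K_0$ is norm continuous in the order, hence $\rho_n$ is continuous. At order $1$ we have $\rho_n=\pi(n-\frac12)$. Thus $\pi(n-1)<\rho_n<\pi n$ throughout the interval for large $n$, as claimed.

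Now use induction on $m$, indicated by a superscript. The difference $K_{m-1}-K_m$ is nonnegative and has rank one, so
$$
\rho^{(m-1)}_n\le\rho^{(m)}_n\le\rho^{(m-1)}_{n+1}.
$$
On the other hand, $\omega^{(m)}_n-\omega^{(m-1)}_n=\pi-(2m-1)\gamma\in(0,\pi)$. Together with \eqref{loc}, this forces $k=n$.

Put $\eps=(-1)^{n-1}$. For large $n$ we now have $c=\eps|c|$, and \eqref{alg} becomes
\begin{equation}\label{phase}
|\xi|=|\eta|,\qquad \rho_n-\omega_n=\arg\xi+\arg(\eps\eta).
\end{equation}

\emph{The third term.} Let $\beta=\min(1,\alpha)$ and $\kappa=\Gamma(1+\alpha)\sin(\pi\alpha)/\pi$. By \eqref{AB} and \eqref{loc}, $\|\Psi_0-1\|+\|\eps\Psi_1-Q\|=O(\rho^{-\alpha})$. By Lemma \ref{lem-psi}, the density of $\mu$ near zero is $\pi^{-1}\sin(\pi\alpha)\,t^\alpha e^{-\rho t}(1+O(t^\beta))$, and the rest of $\mu$ is exponentially small. So \eqref{IE} at $z=i$ gives
\begin{equation}\label{xi}
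\begin{aligned}
\xi&=1-i\eps\kappa Q(0)\rho^{-1-\alpha}+O(\rho^{-1-\alpha-\beta}),\\
\eps\eta&=|c|+\eps\kappa e^{-i\phi}R(i,0)\rho^{-1-\alpha}+O(\rho^{-1-\alpha-\beta}).
\end{aligned}
\end{equation}
By \eqref{R0}, each of the two arguments in \eqref{phase} equals $-\eps\kappa Q(0)\rho^{-1-\alpha}+O(\rho^{-1-\alpha-\beta})$. This proves \eqref{three} with $a=2\kappa Q(0)=2(-1)^m\kappa\cos m\gamma$. As $0\le m\gamma<\pi$, the cosine vanishes only for $\alpha=m$.

\emph{All terms.} Let $\mathcal E$ be the class of functions of $\rho$ and $\eps=\pm1$ that have an asymptotic expansion $\sum_{j,k\ge1}\eps^kc_{jk}\rho^{-j-k\alpha}$. Here the $c_{jk}$ are complex constants, or polynomials in $\log\rho$ for the exceptional $\alpha$ of the theorem. This class is closed under conjugation and under substitution into convergent power series without constant term.

Solving \eqref{IE} for $(\Psi_0,\eps\Psi_1)$ by the Neumann series gives
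$$
\xi=1+e_1+|c|e_2,\qquad \eps\eta=|c|+e_3+|c|e_4 .
$$
Up to a constant factor, each $e_l$ is a sum, over all odd or all even $k\ge1$, of terms
$$
\eps^k\int R_1(i,\zeta_1)R_2(\zeta_1,\zeta_2)\cdots R_k(\zeta_{k-1},\zeta_k)Y(\zeta_k)\,\mu(d\zeta_1)\cdots\mu(d\zeta_k).
$$
Here $Y$ is $1$ or $Q$, and each $R_j(z,\zeta)$ is $(z+\zeta)^{-1}$ or $R(z,\zeta)$. By \eqref{AB}, the terms with $k>N$ sum to $O(\rho^{-N\alpha})$.

In a single term, restricting all variables to $\zeta_j=t_j\in(0,\frac12)$ causes an exponentially small error. By Lemma \ref{lem-psi}, the density of $\mu$ is $e^{-\rho t}t^\alpha$ times a function with a complete expansion in the powers $t^{j+2l\alpha}$, with logarithms only for the exceptional $\alpha$. Insert these expansions and the Taylor expansion of $(i+t_1)^{-1}$. All resulting integrals converge, because $(t_{j-1}+t_j)^{-1}\le t_j^{-1}$ and each variable carries the weight $t_j^\alpha$. The same bound shows that a remainder $O(t_j^N)$ contributes $O(\rho^{-N})$.

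In the other integrals extend the domain to $\Real_+^k$ and substitute $t_j=s_j/\rho$. There are $k$ integrations and at most $k-1$ factors of degree $-1$. So only the powers $\rho^{-j-(k+2l)\alpha}$ with $j\ge1$, $l\ge0$ arise. Since $\eps^k=\eps^{k+2l}$, we conclude that $e_1,\dots,e_4\in\mathcal E$.

By the implicit function theorem, the equation $|\xi|^2=|\eta|^2$ determines $|c|$, near $1$, as a real analytic function of the real and imaginary parts of the $e_l$. Hence \eqref{phase} takes the form $\rho_n=\omega_n+\Theta(\rho_n,\eps)$ with a real $\Theta\in\mathcal E$. Replace $\Theta$ by a partial sum $\Theta_N$ with error $O(\rho^{-N})$. Since $\partial_\rho\Theta_N=O(\rho^{-2})$, finitely many iterations of $\rho\mapsto\omega_n+\Theta_N(\rho,\eps)$, started at $\omega_n$, give $\rho_n$ up to $O(n^{-N})$. Taylor expansion of these iterates proves \eqref{full}.

\subsubsection{Eigenfunctions}
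Replacing $\xi,\Psi_0,\Psi_1$ in \eqref{exact} by $1,1,\eps Q$ gives the main terms of \eqref{fn}, with
\begin{equation}\label{Ups}
\Upsilon_0(d\zeta)=-\sqrt{2\alpha}\,\zeta^\alpha\psi(\zeta)\nu(d\zeta),\qquad
\Upsilon_1(d\zeta)=\sqrt{2\alpha}\,Q(\zeta)\psi(\zeta)\nu(d\zeta).
\end{equation}
Here $\psi,\nu,Q$ are defined in \eqref{psi}, \eqref{nu}, \eqref{Q}. By \eqref{AB} and \eqref{loc},
$$
|\Psi_0(\zeta)-1|\le C\rho^{-1-\alpha}|\zeta|^{-1},\qquad
|\Psi_1(\zeta)-\eps Q(\zeta)|\le C\rho^{-1-\alpha}\big(|\zeta|^{-1}+|\zeta|^m\big).
$$
So $\|r_n\|_\infty=O(n^{-1-\alpha})$ by \eqref{fin}. On compact subsets of $(0,1)$ the integral contributes only $o(n^{-1-\alpha})$ to $r_n$, by dominated convergence. On such sets \eqref{xi} gives
$$
r_n(x)=\frac{\eps a}{\sqrt2}\,\rho_n^{-1-\alpha}\cos\Big(\rho_nx+\frac\pi4(1-\alpha)\Big)+o(n^{-1-\alpha}).
$$
This proves the lower bound and completes the proof of Theorem \ref{thm1}. \qed

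\section{Proof of Theorem \ref{thm2}}

Now $m=1$ and $\frac12<\alpha<1$. Thus $\phi=\pi-\gamma\in(0,\frac\pi2)$, $Q(t)=\cos\phi+t\sin\phi$ and $B=A$, and $\mu$ is a positive measure on $\Real_+$. Lemmas \ref{lem-sys} and \ref{lem-inv} hold for every $n$. Write
$$
\rho=\rho_n,\qquad \delta=\rho_n-\omega_n,\qquad h=\frac{1-\alpha}{\pi n^{1+\alpha}}<0.16,\qquad S=\frac{\sin\pi\alpha}\pi\le\frac4\pi\alpha(1-\alpha).
$$
It suffices to prove the theorem under the assumption $|\delta|\le\frac12$. Indeed, its conclusion gives $|\delta|<\frac12$. Since $\delta$ is continuous in $\alpha\in(\frac12,1]$ and vanishes at $\alpha=1$, the value $|\delta|=\frac12$ is then never reached.

As $\omega_1\ge\pi\alpha$, the assumption gives $\rho\ge\pi(n-1)+2\alpha$. In particular $\rho\ge2\alpha>1$, and $\rho\ge2n$ for $n\ge2$.

\subsection{Estimates of the kernel}

\begin{lemma}\label{lem-mu}
We have $\mu(dt)\le S\,t^\alpha(1+t^{2\alpha})^{-1}e^{-\rho t}dt$. If $|\delta|\le\frac12$, then, with the norms taken in $L_2(\mu)$,
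$$
\mu(\Real_+)\le h,\qquad \|A\|\le\tfrac14,\qquad \|AQ\|\le0.3\sqrt h .
$$
\end{lemma}

\begin{proof}
The function $\log W(e^y)$ has second derivative $\sinh^{-2}y-\alpha^2\sinh^{-2}\alpha y\le0$. In \eqref{avg} the distribution of $\log s$ is symmetric, so Jensen's inequality gives $\psi(t)^2\le W(t)$. For the first claim it remains to check that
$$
(1+t^2)W(t)(1+t^{2\alpha})\le1-2t^{2\alpha}\cos\pi\alpha+t^{4\alpha}.
$$
With $t=e^y$ this reads $\sinh((2\alpha-1)y)/\sinh y\le-\cos\pi\alpha$. It holds because $2\alpha-1$ lies between the two sides.

For $n=1$ we get $\mu(\Real_+)\le S/(2\rho)\le h$. For $n\ge2$ we get $\mu(\Real_+)\le S(2n)^{-1-\alpha}\le h$, since $2\alpha\le2^\alpha$. Next, $t^\alpha/(1+t^{2\alpha})\le\sqrt t/(1+t)$ and $e^{-\rho t}\le1/(1+t)$. Using $t+\tau\ge2\sqrt{t\tau}$ in the kernel of $A$, we obtain
$$
\|A\|\le\frac12\int\frac{\mu(dt)}t\le\frac S2\int_0^\infty\frac{dt}{\sqrt t(1+t)^2}=\frac{\pi S}4\le\frac14 .
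$$
Finally $0\le AQ\le\cos\phi\,A1+h\sin\phi$, so $\|AQ\|\le(\frac1{16}+h^2)^{1/2}\sqrt h\le0.3\sqrt h$.
\end{proof}

\subsection{Eigenvalues}
Since $\Psi_0=1+cAQ+A^2\Psi_0$, we have $\|\Psi_0\|\le\frac{16}{15}(1+0.3|c|)\sqrt h$. Put $X_j=\int|\Psi_j|(1+t^2)^{-1/2}d\mu$. Then $|\xi-1|\le X_1$ and $|\eta-c|\le X_0$. As $Q\le\sqrt{1+t^2}$,
\begin{equation}\label{X}
X_0\le\tfrac{16}{15}(1+0.3|c|)h,\qquad X_1\le|c|h+\tfrac4{15}(1+0.3|c|)h .
\end{equation}
From $|\xi|=|\eta|$ we get $\big||c|-1\big|\le X_0+X_1\le(\frac43+1.4|c|)h$. Consequently
\begin{equation}\label{cX}
0.64<|c|<1.57,\qquad \max\big(X_0,X_1,X_0/|c|\big)\le2h .
\end{equation}
So $|\arg\xi|$ and $|\arg(\eta/c)|$ are less than $0.33$. Since $|\delta|\le\frac12$, condition \eqref{alg} yields
$$
\operatorname{sign}c=(-1)^{n-1},\qquad \delta=\arg\xi+\arg(\eta/c).
$$
Moreover, by \eqref{IE},
\begin{equation}\label{Im}
\Im\xi=-\int\frac{\Psi_1}{1+t^2}d\mu,\qquad \Im\eta=-\int\frac{Q\Psi_0}{1+t^2}d\mu .
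\end{equation}
Below we use that $\arcsin x\le1.015x$ for $0\le x\le0.26$.

\emph{Odd $n$.} Here $c>0$, so $\Psi_0$ and $\Psi_1$ are positive on $\Real_+$ by the Neumann series. Hence $\delta<0$ by \eqref{Im}, and $M:=|\eta|=|\xi|\ge\Re\xi\ge1$. Inserting $1\le M$ and $c\le M+X_0$ into \eqref{X} gives, in turn,
$$
X_0\le1.47Mh,\qquad c\le1.24M,\qquad X_1\le1.61Mh .
$$
Therefore $|\delta|\le\arcsin(X_0/M)+\arcsin(X_1/M)\le1.015\cdot3.08\,h<\pi h$.

\emph{Even $n$.} Here $c<0$ and $\rho\ge4$. On $\Real_+$,
$$
A1\le\int\frac{\mu(dt)}t\le S\,\Gamma(\alpha)4^{-\alpha}\le\frac2\pi(1-\alpha).
$$
Since $\cos\phi=\sin\frac{\pi(1-\alpha)}{2\alpha}\ge1-\alpha$ and $\frac2\pi<0.64$, we get $A1\le|c|Q$. Also $AQ\le\frac1\pi+h<\frac12$, so $|c|AQ<1$. The right side of \eqref{IE} is a contraction in $L_2(\mu)^2$, and these two bounds show that it preserves the closed set
$$
\{0\le\Psi_0\le1,\quad cQ\le\Psi_1\le0\}.
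$$
The solution therefore lies in this set, and $\Psi_0\ge1-|c|AQ>0$. Now \eqref{Im} gives $\delta>0$. Moreover $X_0\le h$ and $X_1\le|c|h$, so by \eqref{cX},
$$
\delta\le\arcsin(|c|h)+\arcsin(h/|c|)\le2.3h<\pi h .
$$

\subsection{Eigenfunctions}
By \eqref{cX} we have $|\xi-1|\le2h$ and $\big||c|-1\big|\le4h$, and $|A\Psi_j(t)|\le2h\max(1,1/t)$ for $t>0$. Formula \eqref{exact} then gives
$$
\|r_n\|_\infty\le2\sqrt2\,h\Big(1+\int\big((1+t^\alpha)\max(1,1/t)+2Q\big)\psi\,d\nu\Big).
$$
Since $W\le1$, we have $\psi(t)\le\min(1,t^{\alpha-1})$. So the density of $\psi\nu$ is at most $t^{1/2}/\pi$ on $(0,1)$ and at most $t^{-1-2\alpha}/\pi$ on $(1,\infty)$. The integral over $(0,1)$ is at most $\frac1\pi\int_0^1(2/t+3)t^{1/2}dt=6/\pi$. The integral over $(1,\infty)$ is at most
$$
\frac1\pi\Big(\frac5{2\alpha}+\frac{2\sin\phi}{2\alpha-1}\Big)\le\frac5\pi+2,
$$
because $\sin\phi\le\phi\le\pi(2\alpha-1)$. Thus $\|r_n\|_\infty\le2\sqrt2(3+11/\pi)h<6\pi h$. \qed

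\section{Proof of Theorem \ref{thm3}}

A Liouville substitution turns the problem into a perturbation of \eqref{P} that is small on oscillating functions. In this section $I^\alpha=I^\alpha_{0+}$, $D^\alpha=D^\alpha_{0+}$, and constants may depend on $p$ and $w$.

\subsection{The Liouville transformation}
Multiplying $p$ by a constant, we may assume that $\ell=1$, so that $(y')^{2\alpha}=w/p$. For $g=I^\alpha u$ define $G\circ y=(w/y')^{1/2}g$ and $U\circ y=(p/y')^{1/2}u$. The Rayleigh quotient becomes $\|U\|^2/\|G\|^2$, and the boundary conditions become $G^{(j)}(1)=0$, $j<m$. Furthermore,
$$
G(y)=JU(y):=\int_0^y\frac{(y-s)^{\alpha-1}}{\Gamma(\alpha)}\sigma(y,s)U(s)ds,
$$
where
$$
\sigma\big(y(x),y(t)\big)=\Big(\frac{x-t}{y(x)-y(t)}\Big)^{\alpha-1}\Big(\frac{w(x)}{y'(x)y'(t)p(t)}\Big)^{1/2}.
$$
The function $\sigma$ is smooth and equals $1$ on the diagonal.

For an integer $l>\alpha$, the kernel of $JI^{l-\alpha}$ is $(y-s)^{l-1}\sigma_1(y,s)/(l-1)!$, where $\sigma_1$ has the same two properties. Integrating by parts $l$ times gives $JI^{l-\alpha}=(1+V)I^l$, with $V$ a Volterra operator with smooth kernel. The range of $I^{l-\alpha}$ is dense, so $J=(1+V)I^\alpha$. Thus $G=(1+V)h$ with $h=I^\alpha U$. The boundary conditions form a triangular system for the numbers $h^{(j)}(1)$, equivalent to
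\begin{equation}\label{bc}
h^{(j)}(1)=\langle h,\chi_j\rangle,\qquad j<m,
\end{equation}
with some $\chi_j\in C^\infty[0,1]$.

Since $\Pi_mI^\alpha_{1-}$ is injective, no nontrivial combination of the $k_j$ lies in the range of $I^\alpha_{1-}$. By density we can therefore choose $u_j\in C_c^\infty(0,1)$ so that $e_j=I^\alpha u_j$ satisfy $e_j^{(i)}(1)=\delta_{ij}$ and $\langle e_j,\chi_i\rangle=0$ for $i,j<m$. Put $Ef=\sum_j\langle f,\chi_j\rangle e_j$. Then $E^2=0$, and $h=(1+E)f$ maps $\cD_m$ bijectively onto the set of $h\in I^\alpha(L_2)$ satisfying \eqref{bc}. In terms of $f$,
$$
\|U\|^2=\|D^\alpha f\|^2+\langle Mf,f\rangle,\qquad \|G\|^2=\langle(1+N)f,f\rangle .
$$
Here $M$ is a symmetric finite rank operator with smooth kernel, because $\langle D^\alpha f,u_j\rangle=\langle f,D^\alpha_{1-}u_j\rangle$. The operator $N$ is $V+V^*+V^*V$ plus another operator of this kind. Its kernel is continuous on the square and smooth on each of the two closed triangles. Finally, $1+N$ is positive and invertible, since $1+V$ and $1+E$ are invertible.

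\subsection{Asymptotic analysis}
Let $\|f\|_*=\max_y|\int_0^yf|\le\|f\|$. Integration by parts gives
\begin{equation}\label{star}
\|Mf\|_{C^1}+\|Nf\|_{C^1}+\|G-f\|_\infty\le C\|f\|_*,\qquad |\langle\varphi,f\rangle|\le C\|\varphi\|_{C^1}\|f\|_* .
\end{equation}
By \eqref{fn} and \eqref{fin}, we have $\|f_k\|_\infty\le C$ and $\|f_k\|_*\le C/k$.

For $t\in[0,1]$ consider the problem $(K_m^{-1}+tM)f=\lambda(1+tN)f$. Its ordered eigenvalues are continuous in $t$ by the min-max principle. They equal $\lambda_n$ at $t=0$ and $\Lambda_n$ at $t=1$. Let $(\lambda,f)$ be a real solution with $\|f\|=1$ and $\lambda=\rho^{2\alpha}$ large, and let $\rho_n$ be the frequency of \eqref{P} nearest to $\rho$. Put $N'=t(N-M/\lambda)$ and $\varphi=N'f$. Then
\begin{equation}\label{coef}
(\lambda_k-\lambda)\langle f,f_k\rangle=\lambda\langle\varphi,f_k\rangle,\qquad |\langle\varphi,f_k\rangle|\le C\|f\|_*/k .
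\end{equation}
The operator $(1+N')^{-1}=1-(1+N')^{-1}N'$ is bounded in $L_2$, uniformly in $t$ and large $\lambda$. By \eqref{star} it is also uniformly bounded in the norm $\|\cdot\|_*$. Expanding $f+\varphi$ in the basis $(f_k)$, we get
$$
\|f\|_*\le C\|f+\varphi\|_*\le\frac Cn+C\|f\|_*\sum_{k\ne n}\frac{\lambda_k}{|\lambda_k-\lambda|}\,k^{-2}.
$$
The ratio in the sum is $O((k/n)^{2\alpha})$ for $k\le n/2$, is $O(n/|k-n|)$ for $n/2<k<2n$, and is $O(1)$ for $k\ge2n$. So the sum tends to zero, and $\|f\|_*\le C/n$. Splitting in the same way, we obtain from \eqref{coef}
$$
\sum_{k\ne n}|\langle f,f_k\rangle|\le\frac Cn\sum_{k\ne n}\frac\lambda{k|\lambda_k-\lambda|}\le\frac{C\log n}n .
$$
Hence $f=\pm f_n+O(n^{-1}\log n)$ uniformly on $[0,1]$. Now \eqref{coef} with $k=n$ gives $|\lambda_n-\lambda|\le C\lambda n^{-2}$, that is, $|\rho-\rho_n|\le C/n$.

These estimates are uniform in $t$. By continuity, for large $n$ the $n$-th frequency stays within $C/n$ of $\rho_n$ for all $t\in[0,1]$. At $t=1$ this is the first claim. By \eqref{star}, $G=f+O(n^{-1})$ uniformly, so $\|G\|=1+O(n^{-1})$. Returning to the variable $x$ gives the second claim. \qed

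\section{Conclusions}

The frequencies of problem \eqref{P} have a complete asymptotic expansion for every order $\alpha>0$ and every possible number $m$ of conditions at the right endpoint. For non-integer $\alpha$, the two-term formula and the boundary layer approximation have errors of exact order $n^{-1-\alpha}$. In the problem of \cite{CK21}, these errors obey explicit bounds for all $n$, and the error in the frequencies strictly alternates in sign. We have not obtained such explicit bounds for the other values of $\alpha$ and $m$, nor the higher order terms for variable coefficients.

\begin{thebibliography}{99}

\bibitem{B07} P. Burman, Sharp bounds for singular values of fractional integral operators. \emph{J. Math. Anal. Appl.} \textbf{327} (2007), 251--256.

\bibitem{CK18} P. Chigansky, M. Kleptsyna, Exact asymptotics in eigenproblems for fractional Brownian covariance operators. \emph{Stochastic Process. Appl.} \textbf{128} (2018), 2007--2059.

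\bibitem{CK21} P. Chigansky, M. Kleptsyna, Sharp asymptotics in a fractional Sturm--Liouville problem. \emph{Fract. Calc. Appl. Anal.} \textbf{24} (2021), 715--738; arXiv:1912.10473.

\bibitem{GR04} G. Gasper, M. Rahman, \emph{Basic Hypergeometric Series}, 2nd ed. Cambridge University Press, 2004.

\bibitem{KA13} M. Klimek, O.P. Agrawal, Fractional Sturm--Liouville problem. \emph{Comput. Math. Appl.} \textbf{66} (2013), 795--812.

\bibitem{KOM14} M. Klimek, T. Odzijewicz, A.B. Malinowska, Variational methods for the fractional Sturm--Liouville problem. \emph{J. Math. Anal. Appl.} \textbf{416} (2014), 402--426.

\bibitem{Ku11} A. Kuznetsov, On extrema of stable processes. \emph{Ann. Probab.} \textbf{39} (2011), 1027--1060.

\bibitem{K11} M. Kwa\'snicki, Spectral analysis of subordinate Brownian motions on the half-line. \emph{Studia Math.} \textbf{206} (2011), 211--271.

\bibitem{K12} M. Kwa\'snicki, Eigenvalues of the fractional Laplace operator in the interval. \emph{J. Funct. Anal.} \textbf{262} (2012), 2379--2402.

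\bibitem{K23} M. Kwa\'snicki, Simplicity of eigenvalues of the fractional Laplace operator in an interval. arXiv:2311.00713 (2023).

\bibitem{N21} A.I. Nazarov, Spectral asymptotics for a class of integro-differential equations arising in the theory of fractional Gaussian processes. \emph{Commun. Contemp. Math.} \textbf{23} (2021), 2050049.

\bibitem{RS14} X. Ros-Oton, J. Serra, The Pohozaev identity for the fractional Laplacian. \emph{Arch. Ration. Mech. Anal.} \textbf{213} (2014), 587--628.

\bibitem{FG26} \emph{Spectral asymptotics for a class of integro-differential equations arising in the theory of fractional-Green Gaussian processes}. Preprint, arXiv:2612.20942 (2026).

\bibitem{T26} N. Tokmagambetov, Power-kernel fractional Sturm--Liouville operators: a graph realization and boundary-independent singular-value asymptotics. arXiv:2608.18805 (2026).

\bibitem{U71} S. Ukai, Asymptotic distribution of eigenvalues of the kernel in the Kirkwood--Riseman integral equation. \emph{J. Math. Phys.} \textbf{12} (1971), 83--92.

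\bibitem{TG94} Vu Kim Tuan, R. Gorenflo, Asymptotics of singular values of fractional integral operators. \emph{Inverse Problems} \textbf{10} (1994), 949--955.

\bibitem{Z26} C. Zhang, Eigenvalues and eigenfunctions of the fractional Laplacian on the interval. arXiv:2608.23457 (2026).

\end{thebibliography}

\end{document}
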